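# Minimal transient energy in shortcuts to adiabaticity with arbitrary potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known sharp bounds on the transient energy of a fast trap expansion assume that the trap stays harmonic. We remove this assumption. For two given pure states of a particle we find the least time-averaged kinetic energy with which any time-dependent potential can connect them, and the potential that achieves it. For expansions between harmonic traps, the bound of Chen and Muga holds for every potential if the state is thermal. For the $n$-th excited state it can be undercut, by a factor that tends to $2n+1$ in long processes. We also prove that, at bounded kinetic energy, the cooling rate of a reciprocating refrigerator operating between convex one-dimensional traps vanishes at least as fast as $T_c^{3/2}$, whatever potentials are used in between.

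## I. Introduction

A shortcut to adiabaticity delivers in a short time the state that a slow change of the Hamiltonian would have produced [1]. For trap expansions the available methods include stepwise frequencies [2], invariant-based engineering [3], fast-forward potentials [4] and counterdiabatic terms [5]. Speed is paid for with transient energy. Chen and Muga [6] quantified this with a lower bound on the time-averaged energy of an oscillator of variable frequency. Stefanatos and Li [7] identified the control that attains it, and Cui, Chen and Muga [8] showed that kinetic and potential energy contribute equally. Anharmonicity has been treated as a perturbation to be suppressed [9], and impulsive protocols have been optimized within scale-invariant dynamics [10]. These results leave open whether a potential of another shape could do better. General speed limits follow from the continuity equation [11], but those that count only the energy of the probability flow miss the energy of quantum confinement.

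The question also bears on the third law. Rezek *et al.* [12] conjectured that the cooling rate of any cycle is limited by $R\propto T_c^{3/2}$ as the cold bath temperature $T_c$ tends to zero. Faster expansions exist if only the trap frequency is constrained [13]. Chen and Muga recovered the exponent $3/2$ from a constraint on the energy, for frictionless harmonic strokes. They called for further tests, and observed that additional terms in the Hamiltonian seemed to allow faster processes.

In this paper we solve the minimization problem for arbitrary potentials. The main result is the exact minimum (8), attained by the potential (13). We then determine what survives of the harmonic bound, and prove the $T_c^{3/2}$ law for a wide class of cycles. Two short sections settle the questions about the energy variance and the counterdiabatic term raised in Ref. [6].

Our main tool is Schrödinger's bridge problem [14]. Its hydrodynamic formulation is known [15], and the estimates of Sec. III adapt standard arguments from that theory. Beghi, Ferrante and Pavon [16] used bridges over a reference quantum evolution to build steering potentials of a form similar to (13), without considering their energy. To our knowledge, the bridge over free diffusion has not been identified before as the energy-optimal shortcut.

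## II. Harmonic protocols

Let a particle of mass $m$ be taken from a trap of frequency $\omega_0$ to one of frequency $\omega_f<\omega_0$ in a time $t_f$, and put $\gamma=\sqrt{\omega_0/\omega_f}$. If the trap is always harmonic, each eigenstate is dilated by a factor $b(t)$ that obeys

$$\ddot b+\omega^2(t)\,b=\omega_0^2/b^3. \tag{1}$$

The populations are restored if $b(0)=1$, $b(t_f)=\gamma$ and $\dot b(0)=\dot b(t_f)=0$ [3]. The kinetic energy of the $n$-th mode is

$$K(t)=\frac{(2n+1)\hbar}{4\omega_0}\left(\dot b^2+\frac{\omega_0^2}{b^2}\right). \tag{2}$$

Denoting time averages by a bar, its total energy satisfies $\overline{E_n}=2\overline K$ [6,8].

The bracket in (2) is convex in $(b,\dot b)$, so the solution of the Euler–Lagrange equation is the global minimizer of its integral. For every positive $b$ going from $1$ to $\gamma$, with $\theta=\omega_0t_f$, this gives [6,7]

$$t_f\int_0^{t_f}\!\Big(\dot b^2+\frac{\omega_0^2}{b^2}\Big)dt\ \ge\ \Phi\equiv1+\gamma^2-2\sqrt{\gamma^2+\theta^2}+2\theta\,\mathrm{arcsinh}\frac{\theta}{\gamma}. \tag{3}$$

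The Chen–Muga bound is therefore

$$\overline{E_n}=2\overline K\ \ge\ \mathcal B_n=\frac{(2n+1)\hbar}{2\omega_0t_f^2}\,\Phi. \tag{4}$$

It is attained by $\omega^2=2\omega_0^2/b^4$ with an impulse at each end [7].

For general potentials the total energy can be shifted at will by a function of time. We therefore use $\overline K$ as the cost. It is free of this ambiguity and is equivalent to $\overline{E_n}$ for harmonic protocols. In any trap it is also a lower bound on the energy measured from the bottom.

## III. Energy bounds for arbitrary potentials

### A. Bound for the time-averaged kinetic energy

Consider a particle in $d$ dimensions with

$$H=\frac{[\hat p-A(x,t)]^2}{2m}+W(x,t). \tag{5}$$

At each $x$, $A$ and $W$ may be Hermitian operators on other degrees of freedom, such as spin, other particles or heat baths, whose own Hamiltonians are included in $W$. Mixed states are covered by purification. Thus $\Psi(x,t)$ is a vector in the space of the other degrees of freedom, and $K$ is the mean value of the first term in (5).

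The density is $\rho=(\Psi,\Psi)$, and the current $j$ is defined by

$$(\Psi,[\hat p-A]\Psi)=mj-\tfrac{i\hbar}{2}\nabla\rho .$$

The only dynamical fact we use is $\partial_t\rho+\nabla\cdot j=0$, in weak form. The Cauchy–Schwarz inequality gives

$$K\ \ge\ \int\left(\frac{m|j|^2}{2\rho}+\frac{\hbar^2|\nabla\rho|^2}{8m\rho}\right)dx. \tag{6}$$

Let $J[\rho,j]$ be the time integral of the right-hand side, which we may assume finite. The position variance obeys $\sigma\dot\sigma=\int(x-\langle x\rangle)\cdot j\,dx$, so the first term alone implies

$$|\dot\sigma|\le\sqrt{2K/m}. \tag{7}$$

To use both terms, let the initial and final densities $\rho_0,\rho_f$ have finite $\int\rho\,(|x|^2+|\ln\rho|)\,dx$. Introduce the heat kernel

$$G_t(x)=(m/2\pi\hbar t)^{d/2}e^{-m|x|^2/2\hbar t},\qquad G\equiv G_{t_f}.$$

We shall show that every process satisfies

$$\boxed{\ \overline K\ \ge\ \mathcal K\equiv\frac{\hbar}{t_f}\min_P\iint P\,\ln\frac{P(x,y)}{G(x-y)\sqrt{\rho_0(x)\rho_f(y)}}\,dx\,dy\ } \tag{8}$$

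where $P$ ranges over probability densities with marginals $\rho_0$ and $\rho_f$. For the proof we set $\hbar=m=1$.

We need one standard result [14]. Under the stated conditions the minimizer exists and has the form $P=f(x)G(x-y)g(y)$, where

$$f\,(G*g)=\rho_0,\qquad g\,(G*f)=\rho_f, \tag{9}$$

and $\int\rho_0|\ln f|$ and $\int\rho_f|\ln g|$ are finite. Here $*$ denotes convolution. Substitution in (8) gives $t_f\mathcal K=(D_++D_-)/2$, with

$$D_+=\int\rho_f\ln g-\int\rho_0\ln(G*g),\qquad D_-=\int\rho_0\ln f-\int\rho_f\ln(G*f). \tag{10}$$

First replace $g$ by a *regular* function, meaning one whose logarithm is bounded and has bounded derivatives. Then $u=\ln(G_{t_f-t}*g)$ is an admissible test function, and $\partial_tu=-\frac12\nabla^2u-\frac12|\nabla u|^2$. The continuity equation and an integration by parts give

$$\frac{d}{dt}\int\rho u=\int\Big[\big(j+\tfrac12\nabla\rho\big)\cdot\nabla u-\tfrac12\rho|\nabla u|^2\Big]\le\int\frac{|j+\frac12\nabla\rho|^2}{2\rho}.$$

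Integrating in time we obtain the upper sign in

$$D_\pm\le\int_0^{t_f}\!\!\int\frac{|j\pm\frac12\nabla\rho|^2}{2\rho}\,dx\,dt. \tag{11}$$

To reach the actual $g$, let $g_M$ be $g$ clipped to the interval $[1/M,M]$. The function $G_\delta*g_M$ is regular, so (11) holds for $g_M$ by bounded convergence as $\delta\to0$. As $M\to\infty$, $\int\rho_f\ln g_M\to\int\rho_f\ln g$ by dominated convergence. Moreover,

$$\int\rho_0\ln(G*g_M)\le\int\rho_0\ln(G*g+1/M),$$

and the right-hand side decreases to $\int\rho_0\ln(G*g)$. Hence (11) holds for $g$. The lower sign follows by reversing time.

In the mean of the two inequalities (11) the cross terms cancel. This leaves $t_f\mathcal K\le J\le t_f\overline K$, which proves (8).

### B. The optimal potential

We now show that, for any pure states $\psi_0$ and $\psi_f$ with these densities, a real scalar potential attains (8). For $0<t<t_f$ the functions $\varphi=G_{t_f-t}*g$ and $\hat\varphi=G_t*f$ are smooth and positive. Define

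$$\psi=e^{r+i\chi},\qquad r=\tfrac12\ln(\varphi\hat\varphi),\qquad\chi=\tfrac12\ln(\varphi/\hat\varphi). \tag{12}$$

The density $\rho=\varphi\hat\varphi$ is normalized by (9). The backward and forward heat equations for $\varphi$ and $\hat\varphi$ become

$$\partial_tr=-\tfrac12\nabla^2\chi-\nabla r\cdot\nabla\chi,\qquad \partial_t\chi=-\tfrac12|\nabla\chi|^2-\tfrac12\big(\nabla^2r+|\nabla r|^2\big).$$

The Schrödinger equation with a potential $V$ is equivalent to the same first equation, together with

$$\partial_t\chi=-\tfrac12|\nabla\chi|^2+\tfrac12\big(\nabla^2r+|\nabla r|^2\big)-V.$$

Therefore $\psi$ solves it for $V=\nabla^2r+|\nabla r|^2$. Restoring units,

$$\boxed{\ V_{\rm opt}(x,t)=\frac{\hbar^2}{m}\,\frac{\nabla^2\sqrt\rho}{\sqrt\rho},\qquad\rho=(G_t*f)\,(G_{t_f-t}*g).\ } \tag{13}$$

The optimal potential is exactly twice the one whose ground state has the instantaneous density.

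As $t\to0$, $\hat\varphi\to f$ and $\varphi\to G*g$ almost everywhere on the set $\rho_0>0$. There $\psi$ tends to $\sqrt{\rho_0}$ times a phase factor. Both $\psi$ and this limit have unit norm, so the convergence holds in $L^2$. An impulsive potential at $t=0$ imprints the required phase on $\psi_0$. In the same way a second impulse at $t_f$ produces $\psi_f$.

It remains to evaluate the cost. From (12),

$$K=\frac14\int\left(\hat\varphi\,\frac{|\nabla\varphi|^2}{\varphi}+\varphi\,\frac{|\nabla\hat\varphi|^2}{\hat\varphi}\right)dx. \tag{14}$$

For regular $g$, differentiating $G_t*(\varphi\ln\varphi)$ in time gives equality in

$$\frac12\int_0^{t_f}G_t*\frac{|\nabla\varphi|^2}{\varphi}\,dt\ \le\ G*(g\ln g)-(G*g)\ln(G*g).$$

The inequality passes to the actual $g$ through the approximations used above. One applies Fatou's lemma on the left, and dominated convergence on the right, where $g_M\le g+1$ and $|g_M\ln g_M|\le|g\ln g|+1$.

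Multiply this inequality by $f$ and integrate over $x$. By (9) the right-hand side becomes $D_+$, so the first term of (14) has a time integral of at most $D_+/2$. Likewise the second gives at most $D_-/2$. Together with (8), this proves $\overline K=\mathcal K$.

The impulses can be avoided if $\psi_0$ and $\psi_f$ are smooth, positive and of finite kinetic energy, as the ground states of smooth traps are. Then (9) shows that $r$ and $\chi$ are smooth up to the end times. Following the fast-forward idea [4], choose a clock $\eta(t)$ that equals $t$ outside two end intervals of length $\delta$. Require $0\le\dot\eta\le2$, with $\eta=t$ and $\dot\eta=\ddot\eta=0$ at both ends. The state $\exp[r(x,\eta)+i\dot\eta\chi(x,\eta)]$ solves the Schrödinger equation with

$$V=\tfrac12(1+\dot\eta^2)\,V_{\rm opt}(x,\eta)-\ddot\eta\,\chi(x,\eta).$$

This potential starts and ends at the given traps, up to constants, and takes $\psi_0$ exactly to $\psi_f$. Its integrated kinetic energy exceeds $t_f\mathcal K$ by at most $8\delta\sup_tK$, with $K$ given by (14).

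This supremum is finite. By the Cauchy–Schwarz inequality, $\int\hat\varphi|\nabla\varphi|^2/\varphi\le\int\rho_f|\nabla\ln g|^2$, and

$$\nabla\ln g=\nabla\ln\rho_f-\nabla\ln(G*f).$$

The first term lies in $L^2(\rho_f)$ by assumption. The second does too, since it is the conditional mean of $(x-y)/t_f$ given $y$ under $P$. The other half of (14) is treated in the same way. Continuous potentials therefore approach $\mathcal K$ as $\delta\to0$.

## IV. Anharmonic shortcuts between harmonic traps

### A. Thermal states

For mixed states, (8) ignores the fact that a unitary evolution conserves the eigenvalues of the density operator. When the end traps are harmonic we can use this fact to find the exact minimum again.

Take any number of particles, with any statistics, and collect their coordinates and momenta in $X$ and $\Pi$. Let the initial state commute with $H_0=\Pi^2/2m+m\omega_0^2X^2/2$, with populations that do not increase with energy. Canonical states and ground states are examples. Such a state is passive: no unitary transformation lowers its mean energy $E_{\rm in}$ [17]. Let it evolve under any real potential $V(X,t)$, which may include interactions.

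The evolution need not be self-similar, so we *define* $b^2=\langle X^2\rangle_t/\langle X^2\rangle_0$. The virial theorem gives $\langle X^2\rangle_0=E_{\rm in}/m\omega_0^2$. For real $\alpha$ and $\Omega>0$, the operator

$$\frac{(\Pi-m\alpha X)^2}{2m}+\frac{m\Omega^2X^2}{2}$$

is unitarily equivalent to $(\Omega/\omega_0)H_0$, through a quadratic phase and a dilation. By passivity its mean value is at least $(\Omega/\omega_0)E_{\rm in}$ at all times. Since $\langle X\cdot\Pi+\Pi\cdot X\rangle=m\,d\langle X^2\rangle/dt$, this says

$$K\ \ge\ \frac{E_{\rm in}}{2\omega_0^2}\left(2\alpha b\dot b-\alpha^2b^2+2\Omega\omega_0-\Omega^2b^2\right).$$

Choosing $\alpha=\dot b/b$ and $\Omega=\omega_0/b^2$ at each instant, we find

$$K(t)\ \ge\ \frac{E_{\rm in}}{2\omega_0^2}\left(\dot b^2+\frac{\omega_0^2}{b^2}\right). \tag{15}$$

The harmonic expression (2) has become a lower bound for all potentials. Restoring the populations requires $b(t_f)=\gamma$, so (3) gives

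$$\overline K\ \ge\ \frac{E_{\rm in}\,\Phi}{2\omega_0^2t_f^2}. \tag{16}$$

The harmonic protocol of Sec. II gives equality. No anharmonicity or transient interaction can improve on it, at any temperature or duration. In particular $\mathcal K=\mathcal B_0/2$ for the ground state.

Equation (15) also solves the problem with a limit on the peak value, $K(t)\le\kappa K(0)$ with $\kappa\ge1$. It gives $|\dot b|\le\omega_0\sqrt{\kappa-b^{-2}}$, and hence

$$t_f\ \ge\ \frac{\sqrt{\kappa\gamma^2-1}-\sqrt{\kappa-1}}{\kappa\,\omega_0}. \tag{17}$$

Equality holds for a free flight between two harmonic impulses, a protocol of the type studied in Ref. [10]. For $\kappa=1$ the right-hand side is $\sqrt{1-\omega_f/\omega_0}/\sqrt{\omega_0\omega_f}$, the minimal time found for real frequencies in Ref. [2]. That time thus applies to every potential that never raises the kinetic energy above its initial value.

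### B. Excited states

An eigenstate with $n\ge1$ is not passive. We now show that for it

$$\mathcal K<\frac{\mathcal B_n}{2}\ \ \text{for all }t_f,\qquad \lim_{t_f\to0}\frac{2\mathcal K}{\mathcal B_n}=1,\qquad \lim_{t_f\to\infty}\frac{2\mathcal K}{\mathcal B_n}=\frac1{2n+1}. \tag{18}$$

Suppose that the optimal harmonic process $(\rho',j')$ had $J=t_f\mathcal K$. Its average with the process $(\rho,j)$ of (12) obeys the continuity equation and has the same end densities, so it has $J\ge t_f\mathcal K$. Both terms in (6) are convex, and equality in the convexity of the second requires $\nabla\rho'/\rho'=\nabla\rho/\rho$ almost everywhere. The left side diverges at the nodes of the expanding mode, whereas the right side is smooth. This contradiction proves the strict inequality.

For short times, (7) gives $2\mathcal K\ge(2n+1)\hbar(\gamma-1)^2/2\omega_0t_f^2$, while $\Phi\to(\gamma-1)^2$. This proves the first limit.

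For long times we rewrite (8) as

$$t_f\mathcal K=\min_P\Big[\frac{m}{2t_f}\langle(x-y)^2\rangle_P+\hbar I(P)\Big]+\frac\hbar2\ln\theta+\text{const},$$

where $I\ge0$ is the mutual information. The trial density $P=\rho_0\rho_f$ shows that the minimum tends to zero. On the other hand $t_f\mathcal B_n/2=(2n+1)\frac\hbar2\ln\theta+O(1)$, and the second limit follows.

The saving comes from removing the nodes during the process. It relies on impulses whose phase is singular at the initial and final nodes.

## V. Cooling rates and the unattainability principle

### A. Width and entropy in a convex trap

To apply (7) to a refrigerator we must know how wide a cold state is. Let $V$ be a convex confining potential on the line, possibly with hard walls. Let $E_T$, $S_T$ and $\sigma_T$ be the energy, the entropy (in units of $k_B$) and the width of its canonical state. Define

$$\lambda_T=\frac{\hbar}{\sqrt{mk_BT}},\qquad F(S)=\frac{e^{2S}}{\ln(e+1/S)}.$$

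The function $F$ is increasing, and $F(S)\ge S^2$. We shall prove that there are constants $c_1,c_2>0$, independent of $V$ and $T$, such that

$$\sigma_T^2\le c_2\lambda_T^2F(S_T), \tag{19}$$

$$\sigma^2\ge c_1\lambda_T^2F(S)\quad\text{for every state with }\langle H\rangle\le E_T. \tag{20}$$

We set $\hbar=m=k_B=1$ and use four known facts.

1. For convex $V$, the canonical and ground-state densities are log-concave [18].
2. For a log-concave density, $\sigma$ is at most a universal multiple of $\langle|x|\rangle$ [19].
3. The Poincaré constant of a log-concave density on the line lies between $\sigma^2$ and $12\sigma^2$ [20]. For a ground state of width $\sigma_g$, the spectral gap therefore obeys $1/(24\sigma_g^2)\le\Delta\le1/(2\sigma_g^2)$.
4. The partition function $Z(T)$ is at most its classical value $\sqrt{T/2\pi}\int e^{-V/T}dx$ [21].

Take $\min V=V(0)=0$, and fix the remaining unit so that the lowest level is $\epsilon_0=1$. The sign $\lesssim$ will denote an inequality up to a universal factor.

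Let $L(E)$ be the length of the interval where $V\le E$. Convexity gives $L(sE)\le sL(E)$ for $s\ge1$. Hence $|x|\le L(V(x))\le L(E)[1+V(x)/E]$, and facts 1, 2 and 4 yield

$$\sigma_T\lesssim L(E)\Big(1+\frac{E_T}{E}\Big),\qquad Z(2T)\le\sqrt{\frac T\pi}\int_0^\infty\! L(2Ts)e^{-s}ds\le3L(T)\sqrt{\frac T\pi}. \tag{21}$$

Comparison with a box placed on the same interval gives $\epsilon_n\le E+\pi^2(n+1)^2/2L(E)^2$, and therefore

$$L(1/2)\le\pi,\qquad e\,Z(T)\ge L(T)\sqrt{T/2\pi}-1. \tag{22}$$

Consider first $T\ge1/2$. Since $Z(T)\ge e^{-2}$, Eqs. (21) and (22) give $Z(2T)\lesssim L(T)\sqrt T\lesssim Z(T)$. Jensen's inequality, $e^{E_T/2T}\le Z(2T)/Z(T)$, then shows that $E_T\lesssim T$. Consequently

$$\sigma_T\sqrt T\lesssim L(T)\sqrt T\lesssim Z(T)\le e^{S_T}.$$

For $T\le1/2$ we have $E_T\le E_{1/2}\lesssim1$. Equation (21) with $E=1/2$ gives $\sigma_T\lesssim1$, and likewise $\sigma_g\lesssim1$, so that $\Delta\gtrsim1$. The uncertainty relation gives $\sigma_g^2\ge1/8$, so that $\Delta\le4$. Writing $y_n=(\epsilon_n-1)/T$ and using $Z(1)\lesssim1$,

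$$S_T\le\sum_{n\ge1}(1+y_n)e^{-y_n}\le2\sum_{n\ge1}e^{-y_n/2}\le2eZ(1)\,e^{\Delta-\Delta/2T}\lesssim e^{-\Delta/2T}. \tag{23}$$

At any temperature we also have $S_T\ge\ln(1+e^{-4/T})$. The two ranges combine into

$$E_T\lesssim1+T,\qquad(1+T)\,\sigma_T^2\lesssim e^{2S_T},\qquad1+\frac1T\lesssim\ln\Big(e+\frac1{S_T}\Big)\lesssim1+\frac1T. \tag{24}$$

The second and third relations prove (19).

For (20), compare the given state with the canonical state of an oscillator centered at $\langle x\rangle$, with temperature $2K$ and frequency $\sqrt{2K}/\sigma$. The Gibbs variational principle and fact 4 give $S\le1+\ln(\sigma\sqrt{2K})$, a form of the entropy-bounded uncertainty relation [22]. If $\langle H\rangle\le E_T$, then $K\le E_T$ and $S\le S_T$. By (24),

$$T\sigma^2\ge\frac{T e^{2S-2}}{2E_T}\gtrsim\frac{e^{2S}}{\ln(e+1/S_T)}\ge F(S),$$

which is (20).

### B. Bound for the cooling rate

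Consider a cycle of period $\tau$ governed by (5) and made of two legs. The first leg starts from a canonical state of a convex trap, at a temperature not lower than the hot bath temperature $T_h$. Call its entropy $S_h$ and its width $\sigma_h$. On this leg the particle exchanges heat only with the cold bath.

The first leg ends in another convex trap, in a state $(S_c,\sigma_c)$ whose energy does not exceed the canonical value at $T_c$. Thermalization may thus be incomplete. The second leg closes the cycle using only the hot bath. Both traps may depend on $T_c$, the intermediate potentials are arbitrary, and friction is allowed.

The Clausius inequality limits the extracted heat to $Q_c\le k_BT_c(S_c-S_h)$, so cooling requires $S_c>S_h$. If $T_c\le(c_1/4c_2)T_h$, Eqs. (19) and (20) then imply

$$\sigma_h\le\sigma_c/2,\qquad\sigma_c\ge\sqrt{c_1}\,\lambda_{T_c}S_c.$$

The width must go from $\sigma_h$ to $\sigma_c$ and back, so (7) gives $\sigma_c\le2(\sigma_c-\sigma_h)\le\tau(2\overline K/m)^{1/2}$. The cooling rate $R=Q_c/\tau$ therefore obeys

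$$\boxed{\ R\ \le\ C\,\frac{\overline K^{1/2}\,(k_BT_c)^{3/2}}{\hbar}\ } \tag{25}$$

with the universal constant $C=\sqrt{2/c_1}$.

In an Otto cycle the expansion is unitary and the cold contact takes place in a fixed trap. In that case the baths need not be of the form (5). If $Q_c>0$, the expanded state has entropy $S_h$ and energy below $E_{T_c}$. Its width $\sigma'$ is thus at least $2\sigma_h$, as before.

In the units of Sec. V A, Eq. (7) gives $t_f\gtrsim\sigma'/\overline K^{1/2}$, and the uncertainty relation gives $\sigma'^{-2}\le8E_{T_c}\lesssim1+T_c$. Also $Q_c\le E_{T_c}-1$, which is $\lesssim T_c$ for $T_c\ge1/2$ and is always at most $T_cS_{T_c}$. With (23), $Q_c/\sigma'\lesssim T_c^{3/2}$ in both ranges. Hence (25) holds again, with another universal constant and with $\overline K$ averaged over the expansion alone.

The three-jump Otto cycle of Ref. [12] reaches $R\propto T_c^{3/2}$ with bounded kinetic energy, so the exponent cannot be improved.

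## VI. Energy variance

For harmonic protocols, Ref. [6] found numerically that the time-averaged standard deviation of the energy scales as $1/\omega_ft_f^2$. The Anandan–Aharonov relation gives only $1/t_f$. We now derive a bound with the observed exponents.

Up to a phase, the expanding mode is the image of the $n$-th initial eigenstate under the transformation $x\to bx$, $p\to p/b+m\dot bx$. Insert this in $H$ and use the ladder operators of the initial trap. By (1), the off-diagonal part is $(\hbar/4\omega_0)\,z\,a^{\dagger2}+\text{h.c.}$, where

$$z=\dot b^2+\omega^2b^2-\frac{\omega_0^2}{b^2}+2i\omega_0\frac{\dot b}{b}=\dot b^2-b\ddot b+2i\omega_0\frac{\dot b}{b}.$$

Thus $\Delta H_n=\hbar\sqrt{2(n^2+n+1)}\,|z|/4\omega_0$. (The term $\omega_0^2/b^2$ has the opposite sign in the preprint of Ref. [6]. The present sign is needed for $\Delta H_n$ to vanish in a static trap.)

An integration by parts gives $\int z\,dt=2\int\dot b^2dt+2i\omega_0\ln\gamma$. Since $\int|z|\,dt\ge|\int z\,dt|$ and $\int\dot b^2dt\ge(\gamma-1)^2/t_f$,

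$$\overline{\Delta H_n}\ \ge\ \frac{\hbar}{t_f}\sqrt{\frac{n^2+n+1}{2}}\left[\frac{(\gamma-1)^4}{\omega_0^2t_f^2}+\ln^2\gamma\right]^{1/2}. \tag{26}$$

Conversely, take $b$ linear, with $\dot b$ switched on and off monotonically in vanishingly short intervals. In that limit $\int|z|\,dt\le2\gamma(\gamma-1)/t_f+2\omega_0\ln\gamma$. The bound is therefore asymptotically exact for $\gamma\gg1$ and $\omega_ft_f\ln\gamma\ll1$, where it is proportional to $1/\omega_ft_f^2$.

## VII. Counterdiabatic terms

Adding the term $-(\dot\omega/4\omega)(xp+px)$ to the oscillator keeps the system in the instantaneous eigenstates [5]. The mean energy is then $(n+\frac12)\hbar\omega(t)$ however short $t_f$ is, which seems to evade (4). The full Hamiltonian, however, is

$$\frac{(p-m\xi x)^2}{2m}+\frac m2(\omega^2-\xi^2)x^2,\qquad\xi=\frac{\dot\omega}{2\omega}.$$

This is of the form (5), as expected from its known unitary equivalence to an ordinary oscillator [23]. Its kinetic energy is

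$$K=(2n+1)\hbar\left(\frac\omega4+\frac{\dot\omega^2}{16\omega^3}\right),$$

which equals (2) with $b=\sqrt{\omega_0/\omega}$. Hence $\overline K\ge\mathcal B_n/2$. For the linear ramp considered in Ref. [6], $\overline K\simeq(\gamma^2/8)\,\mathcal B_n/2$ in a large, fast expansion.

The mean energy stays small only because the repulsive term $-m\xi^2x^2/2$ cancels this kinetic energy. More generally, Eqs. (8) and (25) apply to any added terms that are at most linear in the momentum.

## VIII. Discussion and conclusion

The Chen–Muga bound for the ground state is the Gaussian case of an exact minimum, Eq. (8), valid for arbitrary traps and driving potentials. Harmonic driving remains optimal for thermal states of harmonic traps, but not for excited eigenstates. At bounded kinetic energy, the exponent $3/2$ of the cooling rate requires neither harmonic traps nor frictionless strokes.

Some problems remain open. For mixed states of anharmonic traps, and for interacting particles controlled by one-body fields, (8) is a lower bound that we have not shown to be attainable. The constant in (25) has not been optimized. Finally, we have proved the conjecture of Ref. [12] only for the cycles of Sec. V B. Convexity is essential to (20), because a double well with a high barrier holds an entropy $\ln2$ at very low temperature without becoming wide. Any bound for such working media must rest on a different argument.
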